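\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TT}{\mathrm{TT}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Prescribing nearly round conformal classes]{Prescribing nearly round conformal classes on the boundary of Einstein balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
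We study Anderson's boundary value problem for Einstein metrics, in which the conformal class and the mean curvature of the boundary are prescribed. Its simplest solutions, the geodesic balls in space forms, are degenerate because of the M\"obius group. For $n\ge3$ we prove that every conformal class on $\Sph^n$ that is $C^2$-close to the round one bounds an Einstein ball with the same Einstein constant and the same constant mean curvature as a given convex geodesic ball. For classes close to the round one in a stronger norm, solvability survives all small changes of the data exactly when the class is not conformally flat. We also show that the number of solutions can be arbitrarily large. The proofs rest on a Ljapunov--Schmidt reduction that is uniform on the whole M\"obius group.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in Riemannian geometry is which structures on a closed manifold arise as boundary values of an Einstein metric. For a boundary at infinity, the starting point of the existence theory is the theorem of Graham and Lee \cite{GL}: \emph{every conformal class on $\Sph^n$ close to the round one is the conformal infinity of an Einstein metric on the ball.}

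On a compact manifold $M^{n+1}$ with boundary $\Sigma$, prescribing the induced metric $g^T$ does not give an elliptic problem. Anderson \cite{A08} showed that one obtains an elliptic problem of index zero by prescribing the conformal class $[g^T]$ and the mean curvature $H_g$. Given $k\in\R$, a conformal class $\cc$ and a function $H$ on $\Sigma$, one is thus led to
\begin{equation}\label{P}\tag{$P$}
\left\{\begin{array}{ll}
\Ric_g=nk\,g&\hbox{in }M,\\
{}[g^T]=\cc,\quad H_g=H&\hbox{on }\Sigma.
\end{array}\right.
\end{equation}
In Euclidean quantum gravity these are known as conformal boundary conditions, see \cite{W,AGM,LSW}.

When $n=2$, Einstein metrics have constant curvature, and \eqref{P} amounts to finding conformal immersions of prescribed mean curvature, see \cite{A12,A15}. When $n\ge3$, the inverse function theorem solves \eqref{P} near any nondegenerate solution. An and Huang \cite{AH} proved that nondegeneracy is generic if $n=2$ and $\pi_1(M,\Sigma)=0$. They obtained related results for $n\ge3$ and $k\le0$ under a spectral condition on the boundary. See also \cite{D} for prescribed Ricci curvature near a nondegenerate metric.

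These results leave out the simplest solutions of \eqref{P}, namely the geodesic balls in $\R^{n+1}$, $\mathbb H^{n+1}$ and $\Sph^{n+1}$. Their data $([\sigma],H_0)$, where $\sigma$ is the round metric and $H_0$ is constant, are invariant under the noncompact M\"obius group, and the linearized problem has a kernel. There is also an obstruction of Kazdan--Warner type \cite{AHO,A15}: every solution satisfies
\begin{equation}\label{KW}
\int_\Sigma X(H)\,dA_g=0\qquad\hbox{for all conformal Killing fields $X$ of $\cc$.}
\end{equation}
Hence some data arbitrarily close to those of a ball admit no solution. The kernel at the Euclidean ball was determined in \cite{AH}, where a study of Ricci-flat perturbations of the ball with prescribed mean curvature is announced. To our knowledge, the counterpart of the Graham--Lee theorem has remained open for every $n\ge3$: \emph{does every nearly round conformal class bound an Einstein ball with mean curvature $H_0$?}

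We answer this question affirmatively. From now on $n\ge3$, $M$ is the closed $(n+1)$-ball, $\Sigma=\Sph^n$, and
\begin{equation}\label{range}
H_0\ge0,\qquad H_0^2+n^2k>0.
\end{equation}
These are the parameters of the Euclidean balls, the hyperbolic balls, and the spherical caps up to and including the hemisphere. We denote by $\bar g$ the metric of the corresponding geodesic ball. Every conformal class can be written uniquely as $\cc=[\sigma+h]$ with $\tr_\sigma h=0$, and we set $\|\cc\|_{C^j}:=\|h\|_{C^j}$. Data and solutions of \eqref{P} are always smooth up to the boundary.

\begin{theorem}\label{th1}
Assume \eqref{range}. There is $\delta=\delta(n,k,H_0)>0$ such that Problem \eqref{P} with $H=H_0$ has a solution for every conformal class with $\|\cc\|_{C^2}<\delta$. After a diffeomorphism of $M$, this solution satisfies $\|g-\bar g\|_{C^0}\le C\|\cc\|_{C^2}$.
\end{theorem}

No symmetry or genericity is assumed. The next result identifies the classes for which solvability is stable. Let $\mathscr S$ be the set of pairs $(\cc,H)$ for which \eqref{P} has a solution.

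\begin{theorem}\label{th2}
Assume \eqref{range}. There is $\delta'>0$ such that, if $\|\cc\|_{C^{n+9}}<\delta'$, the following are equivalent:
\begin{enumerate}
\item $(\cc,H_0)$ is an interior point of $\mathscr S$ for the $C^2\times C^1$ topology on smooth data;
\item $\cc$ is not locally conformally flat.
\end{enumerate}
\end{theorem}

In contrast with the Graham--Lee theorem, there is no local uniqueness.

\begin{theorem}\label{th3}
Assume \eqref{range} and let $J\in\mathbb N$. Every $C^\infty$-neighbourhood of $[\sigma]$ contains a class for which Problem \eqref{P} with $H=H_0$ has at least $J$ pairwise non-isometric solutions.
\end{theorem}

We reduce \eqref{P} to finding a critical point of a function $\Gamma$ on the M\"obius group, and we detect such points from the behaviour of $\Gamma$ at infinity. For scalar equations in conformal geometry this scheme goes back to \cite{CY,AGP,AM}. It was applied to spherical caps in \cite{ALM} and to hyperbolic balls in \cite{BCP}. The superposition used for Theorem \ref{th3} follows an idea of \cite{AM}.

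The main difficulty is that the neighbourhood in Theorem \ref{th1} is fixed, so the reduction must be carried out on the whole group. The pull-backs of $\cc$ by M\"obius maps are unbounded in the H\"older spaces in which \eqref{P} is usually solved, and we have no M\"obius invariant energy space for this quasilinear system. We deal with this in two steps. First, we correct each M\"obius map by a projective map that makes $\cc$ round at the point being magnified. Second, we measure the corrected data in a weighted sum of two Sobolev norms, with exponents on either side of the critical one. In this norm the data are uniformly small and the nonlinear estimates are uniform.

Section \ref{sec-prel} fixes the notation and describes the infinitesimal Einstein deformations of a geodesic ball. Section \ref{sec-energy} deals with the energy functional. The reduction is performed in Section \ref{sec-linear}, and the theorems are proved in Section \ref{sec-critical}. The Appendix contains the estimates on M\"obius pull-backs.

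\section{Notation and Preliminaries}\label{sec-prel}

Set $N=n+1$. By scaling we may assume $k+H_0^2/n^2=1$. Unless otherwise stated, norms and derivatives refer to $\bar g$ on $M$ and to $\sigma$ on $\Sigma$, and the constants $C,c>0$ depend only on $n,k,H_0$. We write $\nu$ for the outer normal, $A=\frac12(\Lie_\nu g)^T$ for the second fundamental form, and $H_g=\tr A$. A superscript $\circ$ denotes the trace-free part of a tensor on $\Sigma$, and $D$ denotes linearization at $\bar g$.

Let $E=\operatorname{span}\{x_1,\dots,x_N\}=\ker(\Delta_\sigma+n)$. The gradient of an element of $E$ is a conformal Killing field of $\sigma$, and the divergence of any conformal Killing field lies in $E$. A symmetric tensor on $\Sigma$ is called TT if it is trace-free and divergence-free. Every trace-free $h$ has an $L^2$-orthogonal decomposition
\begin{equation}\label{york}
h=h^\TT+(\Lie_X\sigma)^\circ,
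\end{equation}
and $h\mapsto h^\TT$ is bounded in $H^1$ by elliptic regularity. For this and for standard variation formulas we refer to \cite{Besse}.

A diffeomorphism $\Phi$ of $\Sigma$ that is isotopic to the identity extends to a diffeomorphism of $M$. Therefore
\begin{equation}\label{inv}
(\cc,H)\in\mathscr S\iff(\Phi^*\cc,H\circ\Phi)\in\mathscr S.
\end{equation}

\subsection{M\"obius maps}
Let $\G$ be the group of orientation preserving M\"obius transformations of the unit ball of $\R^N$. For $\vfi\in\G$ we set
$$\xi=\xi(\vfi):=\vfi(0),\qquad\la=\la(\vfi):=1-|\xi|.$$
The sets $\{\la\ge\la_0\}$ with $\la_0>0$ are compact, and $|d\vfi(0)|=1-|\xi|^2$. Up to precomposition with a rotation, $\vfi$ is given on $\Sigma$ by
\begin{equation}\label{mob}
\vfi(x)=\xi+(1-|\xi|^2)\frac{x+\xi}{|x+\xi|^2},\qquad|d\vfi(x)|=\frac{1-|\xi|^2}{|x+\xi|^2}\ge\frac\la4.
\end{equation}
Here $|d\vfi|$ is the conformal factor. For trace-free $h$ we put $\vfi^\sharp h:=|d\vfi|^{-2}\vfi^*h$. Then
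\begin{equation}\label{sharp}
\vfi^*[\sigma+h]=[\sigma+\vfi^\sharp h],\qquad\vfi^\sharp(\Lie_X\sigma)^\circ=(\Lie_{\vfi^*X}\sigma)^\circ.
\end{equation}

\subsection{The unperturbed solution and its deformations}
In polar coordinates $\bar g=dr^2+s(r)^2\sigma$ for $0\le r\le R$, where
$$s''+ks=0,\qquad s(0)=0,\quad s'(0)=1,\qquad s(R)=1,\quad s'(R)=H_0/n.$$
For functions $v$ vanishing on $\Sigma$ we have
\begin{equation}\label{dir}
nk\int_Mv^2\le\frac nN\int_M|\nabla v|^2.
\end{equation}
This is trivial if $k\le0$. If $k>0$, then $M$ lies in a hemisphere, whose first Dirichlet eigenvalue is $Nk$. This is our only use of the assumption $H_0\ge0$. By \eqref{dir} and Kato's inequality, for vector fields $Z$,
\begin{equation}\label{gaugeinj}
\Delta Z+nkZ=0\hbox{ in }M,\quad Z=0\hbox{ on }\Sigma\qquad\Longrightarrow\qquad Z=0.
\end{equation}

\begin{lemma}\label{infinitesimal}
Let $u$ be a smooth symmetric tensor on $M$ with $D\Ric(u)=nku$. Then
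$$u=\Lie_Z\bar g+s^2\eta,$$
where $Z$ is a smooth vector field and $\eta(r)$ is a family of TT tensors on $\Sph^n$ satisfying
\begin{equation}\label{ode}
\partial_r(s^n\partial_r\eta)=s^{n-2}(\nabla^*\nabla+2)\eta,\qquad\eta=O(r^2).
\end{equation}
Moreover, $\eta(R)$ is the TT part of $(u^T)^\circ$, and
\begin{equation}\label{energy}
\int_\Sigma\langle\partial_r\eta(R),\eta(R)\rangle=\mathcal E(\eta):=\int_0^R\!\!\int_{\Sph^n}\Big(s^n|\partial_r\eta|^2+s^{n-2}\big(|\nabla\eta|^2+2|\eta|^2\big)\Big)d\sigma\,dr.
\end{equation}
If in addition $DH(u)\in E$, then $DH(u)=0$, the field $Z$ can be chosen tangent to $\Sigma$, and $DA^\circ(u)=\frac12\partial_r\eta(R)$.
\end{lemma}

\begin{proof}
Extend $\bar g$ and $u$ slightly beyond $\Sigma$. Write $\bar g+tu$ in normal coordinates at the centre, depending smoothly on $t$, and differentiate at $t=0$. By the Gauss lemma we get $u=\Lie_Z\bar g+s^2\eta$ with $\eta(r)$ tangential. The tensor $\eta$ and its angular derivatives are $O(r^2)$, and $\partial_r\eta=O(r)$.

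For a metric $dr^2+g_r$ with shape operator $B=\frac12g_r^{-1}\partial_rg_r$, the Einstein equations are
$$-\partial_r\tr B-\tr B^2=nk,\qquad\dv B-d\tr B=0,\qquad g_r^{-1}\Ric_{g_r}-\partial_rB-(\tr B)B=nk\,\mathrm{Id}.$$
At $\bar g$ we have $B=(s'/s)\mathrm{Id}$, and its variation in the direction $s^2\eta$ is $\frac12\partial_r\eta$. The first equation linearizes to $\partial_r(s^2\partial_r\tr\eta)=0$, so $\tr\eta=0$ by the behaviour at $r=0$. The second then gives $\partial_r\dv\eta=0$, so $\dv\eta=0$. On TT tensors, the linearization of $\gamma\mapsto\gamma^{-1}\Ric_\gamma$ at $\sigma$ is
$$\tfrac12(\nabla^*\nabla+2n)-(n-1)=\tfrac12(\nabla^*\nabla+2).$$
Hence the third equation gives \eqref{ode}, and integration by parts gives \eqref{energy}.

Write $Z=Z^T+w\nu$ on $\Sigma$. Since $\Sigma$ is umbilic and $|A|^2+\Ric(\nu,\nu)=n$, we have
$$(u^T)^\circ=(\Lie_{Z^T}\sigma)^\circ+\eta(R),\qquad DH(u)=-(\Delta_\sigma+n)w.$$
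The first formula identifies $\eta(R)$. The second shows that $DH(u)\perp E$. So if $DH(u)\in E$, then $DH(u)=0$ and $w\in E$. In that case $w\,\partial_r+(s'/s)\nabla^\sigma w$ is a Killing field of $\bar g$, and after subtracting it $Z$ is tangent to $\Sigma$. The flow of $Z$ then preserves the condition $A^\circ=0$, so $DA^\circ(u)=DA^\circ(s^2\eta)=\frac12\partial_r\eta(R)$.
\end{proof}

\section{Properties of the Energy Functional}\label{sec-energy}

For a function $f$ on $\Sigma$, which stands for $H-H_0$, we define
$$I_f(g):=\int_M\big(\Scal_g-n(n-1)k\big)dV_g+2\int_\Sigma H_g\,dA_g-\frac{2(n-1)}n\int_\Sigma(H_0+f)\,dA_g.$$
This functional is smooth on metrics of class $W^{2,q}$ with $q>N$. Note that $I_0$ takes the same value on isometric metrics. The following two facts are well known.

\begin{proposition}\label{variation}
Let $g$ be smooth with $\Ric_g=nkg$, and let $\gamma=g^T$. Traces and inner products below refer to $\gamma$.
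\begin{enumerate}
\item If $\dot g\in W^{2,q}$ and $\dot\gamma=\dot g^T$, then
$$dI_f(g)[\dot g]=-\int_\Sigma\langle A^\circ,\dot\gamma\rangle\,dA_g+\frac{n-1}n\int_\Sigma(H_g-H_0-f)\tr\dot\gamma\,dA_g.$$
\item For every vector field $X$ on $\Sigma$,
$$-\int_\Sigma\langle A^\circ,\Lie_X\gamma\rangle\,dA_g=\frac{2(n-1)}n\int_\Sigma X(H_g)\,dA_g.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The first two terms of $I_f$ form the Einstein--Hilbert action with the Gibbons--Hawking--York boundary term. At an Einstein metric its first variation is $-\int_\Sigma\langle A-H_g\gamma,\dot\gamma\rangle dA_g$. Adding the variation of the last term gives (1). The Codazzi equation gives $\dv A=dH_g$, that is, $\dv A^\circ=\frac{n-1}ndH_g$. Integrating by parts we obtain (2).
\end{proof}

For a conformal Killing field $X$, part (2) reduces to \eqref{KW}.

\section{The Linear Theory}\label{sec-linear}

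We use the DeTurck gauge
$$W(g)_a:=g_{ab}\,g^{cd}\big(\Gamma(g)-\Gamma(\bar g)\big)^b_{cd},\qquad DW(u)=\beta u:=\dv u-\tfrac12d\tr u.$$
For $1<\mu<\infty$ let $\mathcal X_\mu$ be the space of pairs $(u,\ell)$, where $u\in W^{2,\mu}(M)$ is a symmetric tensor and $\ell\in E$. Write $\tau=\tau(u):=\tr_\sigma u^T$ and define
$$L(u,\ell):=\Big(D\Ric(u)-nku-\tfrac12\Lie_{\beta u}\bar g,\ \ \beta u|_\Sigma,\ \ (u^T)^\circ,\ \ DH(u)-\ell,\ \ \tfrac12\int_\Sigma x\,\tau\,d\sigma\Big).$$
With the obvious tensor types, $L$ takes values in
$$\mathcal Y_\mu:=L^\mu(M)\times W^{1-1/\mu,\mu}(\Sigma)\times W^{2-1/\mu,\mu}(\Sigma)\times W^{1-1/\mu,\mu}(\Sigma)\times\R^N.$$

\begin{proposition}\label{iso}
$L:\mathcal X_\mu\to\mathcal Y_\mu$ is an isomorphism.
\end{proposition}

\begin{proof}
Ellipticity and the value of the index are due to Anderson \cite{A08}. We include a short verification. The interior operator has principal part $-\frac12\Delta$. Let the index $0$ denote the outer normal direction, and let $i,j$ be tangential indices. The first order boundary operators have the following principal parts, with $t=1$:
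\begin{align*}
(\beta u)_i&:\quad\partial_0u_{0i}+t\Big(\partial_ju^\circ_{ij}-\big(\tfrac12-\tfrac1n\big)\partial_i\tau-\tfrac12\partial_iu_{00}\Big),\\
(\beta u)_0&:\quad\tfrac12\partial_0u_{00}-\tfrac12\partial_0\tau+t\,\partial_ju_{0j},\\
DH(u)&:\quad\tfrac12\partial_0\tau-t\,\partial_ju_{0j}.
\end{align*}
Let $t\in[0,1]$ and $\zeta\in\R^n\setminus\{0\}$. Suppose that a constant tensor times $e^{\mathrm i\zeta\cdot x+|\zeta|x_0}$ is annihilated by these operators and has $(u^T)^\circ=0$. Adding the last two lines gives $u_{00}=0$. The first line gives $|\zeta|u_{0j}=\mathrm it(\frac12-\frac1n)\zeta_j\tau$. The last line then gives $\big(\frac12+t^2(\frac12-\frac1n)\big)\tau=0$, so the tensor vanishes.

Thus the complementing condition holds for every $t\in[0,1]$. By the theory of \cite{ADN}, the corresponding problems are Fredholm, their solutions are smooth for smooth data, and their index does not depend on $t$. At $t=0$ we have, up to lower order terms, the Laplacian with Dirichlet conditions on $(u^T)^\circ$ and Neumann conditions on the other components. This problem has index zero. Since $\dim E=N$, the operator $L$ has index zero too.

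Now let $L(u,\ell)=0$. The linearized Bianchi identity and the formula $\beta\Lie_Z\bar g=\Delta Z+nkZ$ show that $\beta u$ satisfies the hypotheses of \eqref{gaugeinj}. Hence $\beta u=0$ and $D\Ric(u)=nku$. In Lemma \ref{infinitesimal} we have $\eta(R)=0$, so $\eta=0$ by \eqref{energy}. The lemma also gives $\ell=0$ and $u=\Lie_Z\bar g$, where $Z|_\Sigma$ is a conformal Killing field of $\sigma$.

The last component of $L$ says that $\dv_\sigma Z\in E$ is orthogonal to $E$. So $Z|_\Sigma$ is a Killing field, and after subtracting a rotation of $M$ we may assume $Z|_\Sigma=0$. Since $\Delta Z+nkZ=\beta u=0$, \eqref{gaugeinj} gives $Z=0$. Hence $L$ is injective, and therefore bijective.
\end{proof}

\subsection{The projected problem}
Given a trace-free tensor $h$ and a function $f$ on $\Sigma$, we look for $g=\bar g+u$ and $\ell\in E$ such that
\begin{equation}\label{proj}
\Ric_g=nkg,\qquad[g^T]=[\sigma+h],\qquad H_g=H_0+f+\ell,\qquad\int_\Sigma x\,dA_g=0.
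\end{equation}
Fix the exponents
$$p:=\frac{2N}5\in\Big(\frac N3,\frac N2\Big),\qquad q:=2N.$$
If $\mathcal Z_\mu$ is $\mathcal X_\mu$, $\mathcal Y_\mu$ or one of their factors, and $\la\in(0,1]$, we set
$$\|z\|_\la:=\sum_{\mu\in\{p,q\}}\la^{2-N/\mu}\|z\|_{\mathcal Z_\mu}=\la^{-1/2}\|z\|_{\mathcal Z_p}+\la^{3/2}\|z\|_{\mathcal Z_q}.$$
The data $h$ and $f$ are measured in the third and fourth factor of $\mathcal Y_\mu$ respectively. All constants below are independent of $\la$. By Proposition \ref{iso}, $\|L^{-1}z\|_\la\le C\|z\|_\la$.

\begin{lemma}\label{embed}
For $u\in W^{2,q}(M)$ we have $\|u\|_{L^\infty}+\|\nabla u\|_{L^N}\le C\|u\|_\la$.
\end{lemma}

\begin{proof}
Extend the components of $u$ to compactly supported functions on $\R^N$, by an operator that is bounded in both $W^{2,p}$ and $W^{2,q}$. Then $|u(x)|\le C\int|y|^{2-N}|\Delta u(x-y)|\,dy$. Since $p<N/2<q$, H\"older's inequality on $\{|y|<\la\}$ and on $\{|y|>\la\}$ gives
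$$|u(x)|\le C\la^{2-N/q}\|\Delta u\|_{L^q}+C\la^{2-N/p}\|\Delta u\|_{L^p}.$$
By the inequalities of Sobolev and H\"older,
$$\|\nabla u\|_{L^N}\le C\|u\|_{W^{2,N/2}}\le C\big(\la^{-1/2}\|u\|_{W^{2,p}}\big)^{3/4}\big(\la^{3/2}\|u\|_{W^{2,q}}\big)^{1/4}.\qedhere$$
\end{proof}

We call $(h,f)\in W^{2-1/q,q}\times W^{1-1/q,q}$ \emph{admissible} if $\|h\|_\la+\|f\|_\la<\delta_0$ for some $\la\in(0,1]$. The small constant $\delta_0$ is fixed by the next result. Admissible pairs form an open set.

\begin{proposition}\label{solve}
If $\delta_0$ is small, there is a smooth map $(h,f)\mapsto(u,\ell)\in\mathcal X_q$ on admissible pairs such that
\begin{equation}\label{bound}
\|(u,\ell)\|_\la\le C\big(\|h\|_\la+\|f\|_\la\big)\qquad\hbox{whenever }\|h\|_\la+\|f\|_\la<\delta_0.
\end{equation}
The metric $g=\bar g+u$ satisfies the last three equations of \eqref{proj}. If $h$ and $f$ are smooth, then $g$ is smooth and satisfies all of \eqref{proj}.
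\end{proposition}

\begin{proof}
\emph{Step 1: the gauged system.} We first solve
\begin{equation}\label{gauged}
\begin{gathered}
\Ric_g-nkg-\tfrac12\Lie_{W(g)}g=0\ \hbox{ in }M,\qquad\int_\Sigma x\,dA_g=0,\\
W(g)=0,\qquad(u^T)^\circ=\Big(1+\frac\tau n\Big)h,\qquad H_g-H_0-\ell=f\qquad\hbox{on }\Sigma.
\end{gathered}
\end{equation}
The condition on $(u^T)^\circ$ means $g^T=(1+\tau/n)(\sigma+h)$. The system has the form
\begin{equation}\label{fixed}
L(u,\ell)=\Big(0,0,h+\frac{\tau(u)}nh,f,0\Big)-\mathscr N(u).
\end{equation}
The third component of $\mathscr N$ vanishes. Its first component is a sum of terms
\begin{equation}\label{terms}
a(x,u)*\nabla^iu*\nabla^ju,\qquad i+j\le2,
\end{equation}
where $a$ is smooth for $|u|\le\frac12$ and $*$ denotes contractions. Since $W(g)$ and $H_g$ are affine in $\nabla u$, the second and fourth components are traces of such sums with $i+j\le1$. The first derivatives of those sums are again of the form \eqref{terms}. The last component is a boundary integral of terms with $i=j=0$.

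The Gagliardo--Nirenberg inequality $\|\nabla u\|^2_{L^{2\mu}}\le C\|u\|_{L^\infty}\|u\|_{W^{2,\mu}}$ gives
\begin{equation}\label{moser}
\|\nabla^iu*\nabla^jv\|_{L^\mu}\le C\big(\|u\|_{L^\infty}\|v\|_{W^{2,\mu}}+\|v\|_{L^\infty}\|u\|_{W^{2,\mu}}\big),\qquad i+j\le2.
\end{equation}
Hence, for $|u|,|v|\le\frac12$ and $\mu\in\{p,q\}$,
\begin{align*}
\|\mathscr N(u)-\mathscr N(v)\|_{\mathcal Y_\mu}\le{}&C\big(\|u\|_{L^\infty}+\|v\|_{L^\infty}\big)\|u-v\|_{W^{2,\mu}}\\
&+C\big(\|u\|_{W^{2,\mu}}+\|v\|_{W^{2,\mu}}\big)\|u-v\|_{L^\infty}.
\end{align*}
We multiply by $\la^{2-N/\mu}$, sum over $\mu$ and use Lemma \ref{embed}. This gives
$$\|\mathscr N(u)-\mathscr N(v)\|_\la\le C\big(\|u\|_\la+\|v\|_\la\big)\|u-v\|_\la.$$
Extend $h$ to $M$ by a right inverse of the trace that is bounded for both exponents. Lemma \ref{embed} and \eqref{moser} then give $\|h\|_{L^\infty}\le C\|h\|_\la$ and $\|\tau(u)h\|_\la\le C\|h\|_\la\|u\|_\la$.

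Consequently, for a small $\rho>0$ and $\delta_0\ll\rho$, applying $L^{-1}$ to \eqref{fixed} defines a $\frac12$-contraction of the ball $\{\|(u,\ell)\|_\la\le\rho\}$. Its fixed point satisfies \eqref{bound}. It is the limit of the iterates of $0$, so it does not depend on the choice of $\la$. The system is given by a smooth map on $\mathcal X_q$, so the fixed point depends smoothly on $(h,f)$ by the implicit function theorem.

\emph{Step 2: regularity.} Let $h,f$ be smooth. We know that $u\in W^{2,q}\subset C^{1,1/2}$. Regard \eqref{gauged} as a linear system for $u$. In the interior it reads $g^{cd}\nabla_c\nabla_du\in C^{0,1/2}$. The first order boundary conditions have coefficients and right-hand sides in $C^{1,1/2}$, and the zeroth order condition has smooth ones. The principal coefficients are uniformly $C\rho$-close to those of $L$, so the complementing condition persists. Schauder regularity \cite{ADN} gives $u\in C^{2,1/2}$, and $u$ is smooth by iteration.

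\emph{Step 3: removing the gauge.} Let $W=W(g)$, and use the metric $g$ in this step. The Bianchi identity applied to \eqref{gauged} gives $\Delta W+\Ric_g(W)=0$. Since $W=0$ on $\Sigma$,
$$\int_M|\nabla W|^2=\int_M\Ric_g(W,W)=nk\int_M|W|^2+\int_M\langle\nabla_WW,W\rangle.$$
By Lemma \ref{embed}, $\|g-\bar g\|_{L^\infty}+\|W\|_{L^N}\le C\rho$. We apply \eqref{dir} and the Sobolev inequality to the function $|W|$, and then use Kato's inequality. The two terms on the right are bounded respectively by $\frac nN(1+C\rho)\|\nabla W\|^2_{L^2}$ and by
$$\|W\|_{L^N}\|\nabla W\|_{L^2}\|W\|_{L^{2N/(N-2)}}\le C\rho\|\nabla W\|^2_{L^2}.$$
For small $\rho$ this forces $W=0$, and hence $\Ric_g=nkg$.
\end{proof}

\subsection{The reduced energy}
For admissible $(h,f)$, with $g$ given by Proposition \ref{solve}, define
$$S(h,f):=I_f(g),\qquad S_0:=I_0(\bar g).$$
The function $S$ is smooth.

For smooth trace-free $h$, let $(u,\ell)=L^{-1}(0,0,h,0,0)$. As in the proof of Proposition \ref{iso} we have $\beta u=0$, so Lemma \ref{infinitesimal} applies. It gives a solution $\eta_h$ of \eqref{ode} with $\eta_h(R)=h^\TT$, which is unique by \eqref{energy}. We set
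$$Q(h):=\mathcal E(\eta_h).$$
This is a nonnegative quadratic form that depends only on $h^\TT$, and
\begin{equation}\label{Qbounds}
c\|h^\TT\|^2_{L^2}\le Q(h)\le C\|h\|^2_{H^1}.
\end{equation}
The lower bound is the trace inequality on $[R/2,R]$. For the upper bound, note that \eqref{ode} is the Euler--Lagrange equation of the nonnegative form $\mathcal E$. So $\mathcal E(\eta_h)\le\mathcal E(\chi(r)h^\TT)$ for a fixed cut-off $\chi$ that vanishes near $0$ and has $\chi(R)=1$.

\begin{proposition}\label{Sprop}
The function $S$ has the following properties.
\begin{enumerate}
\item Let $(h_t,f_t)$ be a smooth family of smooth admissible pairs, with metrics $g_t$ and $\gamma_t=g_t^T$. Then
$$\frac d{dt}S(h_t,f_t)=-\int_\Sigma\langle A^\circ,\dot\gamma_t\rangle_{\gamma_t}\,dA_{g_t}-\frac{2(n-1)}n\int_\Sigma\dot f_t\,dA_{g_t}.$$
\item If $\|h\|_\la<\delta_0$, then $|S(h,0)-S_0|\le C\la^{1/2}$.
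\item If $h$ is smooth and small in $C^2$, then $\big|S(h,0)-S_0+\frac14Q(h)\big|\le C\|h\|^3_{C^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Differentiating the constraint $\int_\Sigma x\,dA_{g_t}=0$ gives $\int_\Sigma x\tr_{\gamma_t}\dot\gamma_t\,dA_{g_t}=0$. Since $H_{g_t}-H_0-f_t\in E$, the last term in Proposition \ref{variation}(1) vanishes.

(2) The tensor $u$ is uniformly small, so \eqref{moser} and the trace inequality give
$$|I_0(\bar g+u)-I_0(\bar g)|\le C\int_M\big(|\nabla^2u|+|\nabla u|^2+|\nabla u|+|u|\big)+C\int_\Sigma\big(|\nabla u|+|u|\big)\le C\|u\|_{W^{2,p}}.$$
By \eqref{bound}, $\|u\|_{W^{2,p}}\le\la^{1/2}\|u\|_\la\le C\la^{1/2}$.

(3) Along the family $(th,0)$ we have $(\dot u,\dot\ell)=L^{-1}(0,0,h,0,0)$ at $t=0$. By Lemma \ref{infinitesimal}, $A^\circ=\frac t2\partial_r\eta_h(R)+O(t^2)$. Part (1) and \eqref{energy} then give $\frac d{dt}S(th,0)=-\frac t2Q(h)+O(t^2)$. This identifies the first two differentials of $S(\cdot,0)$ at $0$. The claim follows from Taylor's formula, since $C^2\subset W^{2-1/q,q}$.
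\end{proof}

We now attach to a class $\cc=[\sigma+h]$, small in $C^2$, a family of diffeomorphisms of $\Sigma$. For $x\in\Sigma$, let $G(x)$ be the symmetric $N\times N$ matrix that fixes $x$ and represents $\sigma+h$ on $x^\perp$. Fix a smooth function $\chi:[0,1]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\frac12,1]$. Set
$$T(\xi):=\Big(\mathrm{Id}+\chi(|\xi|)\big(G(\xi/|\xi|)-\mathrm{Id}\big)\Big)^{-1/2},\qquad\psi_\xi(x):=\frac{T(\xi)x}{|T(\xi)x|}.$$
Then $\|T-\mathrm{Id}\|_{C^1}\le C\|h\|_{C^1}$ on the unit ball. Given also a function $H$, for $\vfi\in\G$ we define $\Phi_\vfi$, the trace-free tensor $h_\vfi$ and the function $f_\vfi$ by
$$\Phi_\vfi:=\psi_{\xi(\vfi)}\circ\vfi,\qquad\Phi_\vfi^*\cc=[\sigma+h_\vfi],\qquad f_\vfi:=(H-H_0)\circ\Phi_\vfi.$$
These objects depend smoothly on $\vfi$. Each $\Phi_\vfi$ is isotopic to the identity, and $\Phi_{\mathrm{id}}=\mathrm{id}$. The next estimates are proved in the Appendix.

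\begin{proposition}\label{uniform}
Let $h$ be smooth and trace-free.
\begin{enumerate}
\item If $\|h\|_{C^2}$ is small, then $\|h_\vfi\|_{\la(\vfi)}\le C\|h\|_{C^2}$ for all $\vfi\in\G$.
\item $Q(\vfi^\sharp h)\to0$ as $\la(\vfi)\to0$.
\end{enumerate}
\end{proposition}

The reduced energy is
$$\Gamma(\vfi):=S(h_\vfi,f_\vfi).$$
It is smooth on the open set of those $\vfi$ for which $(h_\vfi,f_\vfi)$ is admissible. If $\|\cc\|_{C^2}$ is small and $H=H_0$, this set is all of $\G$, by Proposition \ref{uniform}(1).

\begin{proposition}\label{natural}
Let $\|\cc\|_{C^2}$ be small, and let $\vfi$ be a critical point of $\Gamma$. Then the solution of \eqref{proj} with data $(h_\vfi,f_\vfi)$ has $\ell=0$. Consequently $(\cc,H)\in\mathscr S$.
\end{proposition}

\begin{proof}
Let $(g,\ell)$ be that solution and let $Y=\nabla^\sigma\ell$. The flow $e^{tY}$ lies in $\G$. Put $\vfi_t=\vfi\circ e^{tY}$ and $\xi_t=\vfi_t(0)$. Since $|d\vfi(0)|\le2\la$, we have $|\dot\xi_0|\le C\la|\ell|$. Define
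$$\Psi_t:=\Phi_\vfi^{-1}\circ\Phi_{\vfi_t},\qquad X:=\partial_t\Psi_t|_{t=0},\qquad V:=\partial_t(\psi_\xi^{-1}\circ\psi_{\xi_t})|_{t=0}.$$
Then $X=Y+(d\vfi)^{-1}(V\circ\vfi)$ and $|V|\le C\|h\|_{C^1}|\dot\xi_0|$. The lower bound for $|d\vfi|$ in \eqref{mob} gives
\begin{equation}\label{XY}
|X-Y|\le C\|h\|_{C^1}|\ell|.
\end{equation}

Let $\gamma_t$ be the boundary metric of the solution associated with $\vfi_t$. It is conformal to $\Psi_t^*\gamma_0$, so $\dot\gamma_0-\Lie_X\gamma_0$ is a pointwise multiple of $\gamma_0$. Also $f_{\vfi_t}=f_\vfi\circ\Psi_t$. By Propositions \ref{Sprop}(1) and \ref{variation}(2),
$$0=\frac d{dt}\Big|_{t=0}\Gamma(\vfi_t)=\frac{2(n-1)}n\int_\Sigma X(H_g-f_\vfi)\,dA_g=\frac{2(n-1)}n\int_\Sigma X(\ell)\,dA_g.$$
The measure $dA_g$ is uniformly comparable with $d\sigma$, and $Y(\ell)=|\nabla\ell|^2$. By \eqref{XY}, the last integral is at least $(c-C\|h\|_{C^1})|\ell|^2$. Hence $\ell=0$. Thus $g$ solves \eqref{P} with data $(\Phi_\vfi^*\cc,H\circ\Phi_\vfi)$, and we conclude by \eqref{inv}.
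\end{proof}

\section{Existence of critical points of $\Gamma$}\label{sec-critical}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $H=H_0$. Choose $\delta$ so small that Proposition \ref{natural} applies and that $\|h_\vfi\|_{\la(\vfi)}<\delta_0/2$ on $\G$. Then $\Gamma$ is smooth on $\G$, and Proposition \ref{Sprop}(2) gives
\begin{equation}\label{limit}
|\Gamma(\vfi)-S_0|\le C\la(\vfi)^{1/2}.
\end{equation}
So $\Gamma$ tends to $S_0$ at infinity. Either $\Gamma$ is constant, or it attains a global maximum or a global minimum. In every case it has a critical point, and Proposition \ref{natural} provides a solution. The estimate on $g-\bar g$ follows from \eqref{bound}, Lemma \ref{embed} and Proposition \ref{uniform}(1).
\end{proof}

For Theorem \ref{th2} we need to know that $\Gamma$ is not constant.

\begin{lemma}\label{strict}
Let $\|\cc\|_{C^{n+9}}$ be small, and assume that $\cc$ is not locally conformally flat. Then there is a smooth diffeomorphism $\Psi$ of $\Sigma$, isotopic to the identity, such that $\Psi^*\cc=[\sigma+h']$ with $\|h'\|_{C^2}<\delta$ and $S(h',0)<S_0$.
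\end{lemma}

\begin{proof}
We first put $\cc=[\sigma+h]$ in TT gauge, by the usual slice argument. Fix $\alpha\in(0,1)$. For a small vector field $X$ on $\Sigma$, set $\Psi_X(x)=(x+X)/|x+X|$, and write $\Psi_X^*\cc=[\sigma+\Theta(X,h)]$ with $\Theta$ trace-free.

Consider the map $(X,h)\mapsto\dv\Theta(X,h)$. Here $h\in C^{n+9}$, and $X\in C^{n+7,\alpha}$ is $L^2$-orthogonal to the conformal Killing fields. The map is of class $C^1$, with values in the $C^{n+5,\alpha}$ fields orthogonal to the conformal Killing fields. Its partial differential in $X$ at the origin is $X\mapsto\dv(\Lie_X\sigma)^\circ$. This operator is elliptic and self-adjoint, and its kernel consists of the conformal Killing fields, so it is an isomorphism between the two spaces.

The implicit function theorem gives $X$ such that $\hat h:=\Theta(X,h)$ is TT. Moreover $\|X\|_{C^{n+7}}+\|\hat h\|_{C^{n+6}}\to0$ as $\|h\|_{C^{n+9}}\to0$. We have $\hat h\ne0$, since otherwise the Weyl and Cotton tensors of $\cc$ would vanish.

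Proposition \ref{Sprop}(3) and \eqref{Qbounds}, extended by density in $C^2$, give
$$S(\hat h,0)\le S_0-c\|\hat h\|^2_{L^2}+C\|\hat h\|^3_{C^2}.$$
By the Gagliardo--Nirenberg inequality on $\Sph^n$, $\|\hat h\|^3_{C^2}\le C\|\hat h\|^2_{L^2}\|\hat h\|_{C^{n+6}}$. Hence $S(\hat h,0)<S_0$ if $\|h\|_{C^{n+9}}$ is small. By continuity of $S$, any smooth $\Psi$ sufficiently $C^3$-close to $\Psi_X$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume (2). By \eqref{inv} and Lemma \ref{strict}, we may suppose that $\|\cc\|_{C^2}<\delta$ and that the reduced energy of $(\cc,H_0)$ satisfies $\Gamma(\mathrm{id})<S_0$. By \eqref{limit}, there is a compact set $\mathcal K=\{\la\ge\la_0\}$ with
$$\Gamma(\mathrm{id})<\min_{\partial\mathcal K}\Gamma.$$
Let $(\cc',H')$ tend to $(\cc,H_0)$ in $C^2\times C^1$. The corresponding pairs $(h'_\vfi,f'_\vfi)$ tend to $(h_\vfi,0)$ in $C^2\times C^1$, uniformly for $\vfi\in\mathcal K$. So the reduced energy of $(\cc',H')$ is eventually defined on $\mathcal K$, and it converges to $\Gamma$ uniformly there. It therefore has a minimum point in the interior of $\mathcal K$, and Proposition \ref{natural} gives $(\cc',H')\in\mathscr S$.

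Conversely, let $\cc$ be locally conformally flat. A closed, simply connected, locally conformally flat manifold is conformally diffeomorphic to the round sphere \cite{K}. So $\cc=\Psi^*[\sigma]$ for some diffeomorphism $\Psi$. Take $H=H_0+\e\,x_1\circ\Psi$ and $X=\Psi^*\nabla x_1$. Then $X(H)=\e|\nabla x_1|^2\circ\Psi$, which violates \eqref{KW} for every $\e\ne0$. Hence (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Since $n\ge3$, there is a smooth TT tensor $h_0\ne0$. One example is the restriction to $\Sigma$ of $\mathcal W_{acbd}x^cx^d$, where $\mathcal W\ne0$ is an algebraic Weyl tensor on $\R^N$. The function $\omega(\vfi):=Q(\vfi^\sharp h_0)^{1/2}$ is continuous and not identically zero. It tends to $0$ at infinity by Proposition \ref{uniform}(2). After replacing $h_0$ by a multiple of some $\vfi^\sharp h_0$, we may assume $\max\omega=\omega(\mathrm{id})=1$. Choose $\mathcal K=\{\la\ge\la_0\}$ with $\omega\le\frac12$ on $\partial\mathcal K$.

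Next choose $\vfi_1,\dots,\vfi_J\in\G$ so far apart that
$$\sum_{i\ne j}i\,\omega(\vfi_i^{-1}\vfi_j\kappa)<\frac18\qquad\hbox{for all }\kappa\in\mathcal K\hbox{ and }j=1,\dots,J.$$
For instance, one can take $\vfi_j=e^{jt\nabla x_1}$ with $t$ large. Put $h=\sum_{i=1}^Ji\,(\vfi_i^{-1})^\sharp h_0$. Since $Q^{1/2}$ is a seminorm,
$$\big|Q\big((\vfi_j\kappa)^\sharp h\big)^{1/2}-j\,\omega(\kappa)\big|<\frac18\qquad\hbox{for }\kappa\in\mathcal K.$$
Thus the maximum $m_j$ of $Q(\vfi^\sharp h)^{1/2}$ on $\vfi_j\mathcal K$ satisfies $|m_j-j|<\frac18$, and it is not attained on the boundary of $\vfi_j\mathcal K$.

Consider $\cc_\e=[\sigma+\e h]$. Its maps $\psi_\xi$ depend smoothly on $\e$ and equal the identity at $\e=0$. By \eqref{sharp}, the associated tensors satisfy
$$(\e h)_\vfi=\e\big(\vfi^\sharp h+(\Lie_{X_\vfi}\sigma)^\circ\big)+O(\e^2)$$
for some vector fields $X_\vfi$. The error is estimated in $C^2$, uniformly on compact subsets of $\G$. Proposition \ref{Sprop}(3) then gives, on such sets,
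$$\Gamma(\vfi)=S_0-\frac{\e^2}4Q(\vfi^\sharp h)+O(\e^3).$$
For small $\e>0$, $\Gamma$ therefore has a minimum point in the interior of each $\vfi_j\mathcal K$. By Proposition \ref{natural} we obtain solutions $g_1,\dots,g_J$ of \eqref{P} with
$$I_0(g_j)=S_0-\frac{\e^2}4m_j^2+O(\e^3).$$
These values are distinct, so the solutions are pairwise non-isometric.
\end{proof}

\section{Appendix: Proof of Proposition \ref{uniform}}

Rotations preserve all the norms involved, so we may assume that $\vfi$ is given by \eqref{mob}. The case $|\xi|\le\frac12$ of (1) is immediate, because $\vfi$ then lies in a compact set. So let $|\xi|\ge\frac12$, and set
$$\theta:=\frac\xi{|\xi|},\qquad m(x):=|x+\xi|.$$
On $\Sigma$ we have
\begin{equation}\label{m}
m^2=\la^2+|\xi|\,|x+\theta|^2,\qquad\la\le m\le2,\qquad|\nabla^jm|\le Cm^{1-j}\quad(j=1,2).
\end{equation}

\begin{lemma}\label{pointwise}
If $b$ is a trace-free tensor of class $C^2$ with $b(\theta)=0$, then
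$$|\nabla^j(\vfi^\sharp b)|\le C\|b\|_{C^2}\,\la\,m^{-1-j},\qquad j=0,1,2.$$
\end{lemma}

\begin{proof}
Regard $b(x)$ as a symmetric $N\times N$ matrix that annihilates $x$. By \eqref{mob},
$$\vfi^\sharp b=O\,(b\circ\vfi)\,O,\qquad O(x):=\mathrm{Id}-\frac2{m^2}(x+\xi)\otimes(x+\xi),\qquad|\nabla^jO|\le Cm^{-j}.$$
Also $|\vfi-\theta|\le\la+2\la/m\le4\la/m$, and $|\nabla^j\vfi|\le C\la m^{-1-j}$ for $j=1,2$. Since $b(\theta)=0$ and $\la\le m$, the chain rule gives $|\nabla^j(b\circ\vfi)|\le C\|b\|_{C^2}\la m^{-1-j}$ for $j=0,1,2$. The product rule concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
(1) Write $\psi_\xi^*\cc=[\sigma+b]$ with $b$ trace-free. Then $h_\vfi=\vfi^\sharp b$ and $\|b\|_{C^2}\le C\|h\|_{C^2}$. The matrix $T(\xi)=G(\theta)^{-1/2}$ fixes $\theta$ and preserves $\theta^\perp$. So $\psi_\xi(\theta)=\theta$, and $d\psi_\xi(\theta)$ is the restriction of $G(\theta)^{-1/2}$ to $\theta^\perp$. It follows that $\psi_\xi^*(\sigma+h)=\sigma$ at $\theta$. Thus $b(\theta)=0$, and Lemma \ref{pointwise} applies.

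Let $\chi_0$ be a fixed cut-off function, equal to $1$ near $0$ and supported in $[0,R/4]$. Extend $h_\vfi$ to $M$ by
$$\tilde h(r,x):=\chi_0\Big(\frac{R-r}{m(x)}\Big)h_\vfi(x).$$
This tensor is supported in $\{R-r\le Rm(x)/4\}\subset\{r\ge R/2\}$. By Lemma \ref{pointwise} and \eqref{m}, $|\nabla^j\tilde h|\le C\|h\|_{C^2}\la m^{-3}$ for $j\le2$. For $\mu\in\{p,q\}$ we have $3\mu-1>n$. Integrating first in $r$ and then using \eqref{m}, we get
$$\|\tilde h\|^\mu_{W^{2,\mu}}\le C\|h\|^\mu_{C^2}\,\la^\mu\int_\Sigma m^{1-3\mu}\,d\sigma\le C\|h\|^\mu_{C^2}\,\la^{N-2\mu}.$$
This says that $\la^{2-N/\mu}\|\tilde h\|_{W^{2,\mu}}\le C\|h\|_{C^2}$, and (1) follows from the trace theorem.

(2) Regard $h(\theta)$ as a matrix $P$ with $P\theta=0$, and let $X$ be the gradient on $\Sigma$ of $\frac14\langle Px,x\rangle$. Then $\Lie_X\sigma=P|_{x^\perp}-\langle Px,x\rangle\sigma$. Hence $b:=h-(\Lie_X\sigma)^\circ$ vanishes at $\theta$, and $\|b\|_{C^2}\le C\|h\|_{C^2}$. By \eqref{sharp}, the tensors $\vfi^\sharp h$ and $\vfi^\sharp b$ have the same TT part. Lemma \ref{pointwise} and \eqref{Qbounds} give
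$$Q(\vfi^\sharp h)=Q(\vfi^\sharp b)\le C\|h\|^2_{C^2}\,\la^2\int_\Sigma m^{-4}\,d\sigma\le C\|h\|^2_{C^2}\,\la^{1/2}\int_\Sigma m^{-5/2}\,d\sigma.$$
The last integral is bounded uniformly in $\xi$, because $n\ge3$. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AGP} A. Ambrosetti, J. Garcia Azorero, I. Peral, \emph{Perturbation of $\Delta u+u^{(N+2)/(N-2)}=0$, the scalar curvature problem in $\R^N$, and related topics}, J. Funct. Anal. 165 (1999), 117--149.

\bibitem{ALM} A. Ambrosetti, Y.Y. Li, A. Malchiodi, \emph{On the Yamabe problem and the scalar curvature problems under boundary conditions}, Math. Ann. 322 (2002), 667--699.

\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{A multiplicity result for the Yamabe problem on $S^n$}, J. Funct. Anal. 168 (1999), 529--561.

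\bibitem{AHO} B. Ammann, E. Humbert, M. Ould Ahmedou, \emph{An obstruction for the mean curvature of a conformal immersion $S^n\to\R^{n+1}$}, Proc. Amer. Math. Soc. 135 (2007), 489--493.

\bibitem{AH} Z. An, L.-H. Huang, \emph{Local structure theory of Einstein manifolds with boundary}, arXiv:2405.17577.

\bibitem{A08} M.T. Anderson, \emph{On boundary value problems for Einstein metrics}, Geom. Topol. 12 (2008), 2009--2045.

\bibitem{A12} M.T. Anderson, \emph{Boundary value problems for metrics on 3-manifolds}, arXiv:1103.1152.

\bibitem{A15} M.T. Anderson, \emph{Conformal immersions of prescribed mean curvature in $\R^3$}, Nonlinear Anal. 114 (2015), 142--157.

\bibitem{AGM} D. Anninos, D.A. Galante, C. Maneerat, \emph{Gravitational observatories}, arXiv:2310.08648.

\bibitem{BCP} L. Battaglia, S. Cruz-Bl\'azquez, A. Pistoia, \emph{Prescribing nearly constant curvatures on balls}, arXiv:2305.09622.

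\bibitem{Besse} A.L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CY} S.-Y.A. Chang, P.C. Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. 64 (1991), 27--69.

\bibitem{D} E. Delay, \emph{Prescribed Ricci curvature near an Einstein manifold with boundary}, arXiv:2503.18452.

\bibitem{GL} C.R. Graham, J.M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991), 186--225.

\bibitem{K} N.H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. 50 (1949), 916--924.

\bibitem{LSW} X. Liu, J.E. Santos, T. Wiseman, \emph{New well-posed boundary conditions for semi-classical Euclidean gravity}, arXiv:2402.04308.

\bibitem{W} E. Witten, \emph{A note on boundary conditions in Euclidean gravity}, arXiv:1805.11559.

\end{thebibliography}

\end{document}
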